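\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\n}{\vec{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left(\begin{matrix}#3\\#4\end{matrix}\,;\,#5\right)}

\begin{document}

\title{Multiple orthogonal polynomials with respect to\\ hypergeometric weights off the step line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lima and Loureiro found the multiple orthogonal polynomials on the step line for two weights involving Gauss' hypergeometric function. They left open the remaining multi-indices and, in particular, the standard orthogonal polynomials. Later formulas allow more weights but stay next to the diagonal. We treat every multi-index and any number of weights. The type I functions satisfy a Rodrigues-type formula with a positive kernel. The coefficients of the type II polynomials are given, up to sign, by subtraction-free formulas, and the polynomials are hypergeometric series whose order is bounded in terms of the distance to the step line. We obtain explicit two-sided bounds for the ratios of consecutive coefficients and determine the cases of equality. These bounds give the zero distribution in every direction, with an error $O(1/n)$ uniform in the multi-index. For the Gauss weights we also find the Mehler--Heine limits along all sequences of multi-indices.
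\end{abstract}

\section{Introduction and motivation}

This paper is concerned with the polynomials that are multiple orthogonal on $(0,1)$ with respect to $\W(x;a,b;c,d)$ and $\W(x;a,b+1;c+1,d)$, where
\begin{equation}\label{gauss}
\W(x;a,b;c,d)=\frac{\Gamma(c)\Gamma(d)}{\Gamma(a)\Gamma(b)\Gamma(\delta)}\,x^{a-1}(1-x)^{\delta-1}\,\pFq{2}{1}{c-b,\ d-b}{\delta}{1-x}
\end{equation}
and $\delta=c+d-a-b$. Assuming $\min\{c,d\}>\max\{a,b\}$ and $a,b>0$, Lima and Loureiro \cite[Th.~3.1]{LL} proved that the type II polynomial with multi-index $(n_0,n_1)$ is a multiple of
\begin{equation}\label{LLformula}
\pFq{3}{2}{-n_0-n_1,\ c+n_1,\ d+n_0-1}{a,\ b}{x}
\end{equation}
when $n_0-n_1\in\{0,1\}$. Our purpose is to remove this restriction on the multi-index, a problem posed in the concluding remarks of \cite{LL}.

We work with any number $r\geq2$ of weights and write $\N=\{0,1,2,\dots\}$. Let $(\alpha_l)_{l\geq1}$ and $(\gamma_l)_{l\geq1}$ be sequences of positive numbers such that $\alpha_{l+r}=\alpha_l+1$, $\gamma_{l+r}=\gamma_l+1$ and
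\begin{equation}\label{parameters}
\gamma_j>\alpha_i\quad\text{whenever}\quad j\geq i.
\end{equation}
We also put $\gamma_0=\gamma_r-1$. With the Pochhammer symbol $(z)_k=z(z+1)\cdots(z+k-1)$, define
\begin{equation}\label{mug}
\mu_k=\prod_{l=1}^{r}\frac{(\alpha_l)_k}{(\gamma_l)_k}
\qquad\text{and}\qquad
g_i(y)=\prod_{l=1}^{i}\frac{y+\alpha_l}{y+\gamma_l},\qquad i,k\in\N.
\end{equation}
Then $\mu_kg_i(k)=g_i(0)\prod_{l=i+1}^{i+r}(\alpha_l)_k/(\gamma_l)_k$, and the last product is the $k$-th moment of a product of $r$ independent beta variables. Hence there are positive weights $w_i$ on $(0,1)$, which are Meijer G-functions, such that
\begin{equation}\label{moments}
\int_0^1x^kw_i(x)\,\dd x=\mu_k\,g_i(k)
\qquad\text{and}\qquad w_{i+r}(x)=x\,w_i(x).
\end{equation}
The system under study is $(w_0,\dots,w_{r-1})$. For $r=2$ we always write $(\alpha_1,\alpha_2;\gamma_1,\gamma_2)=(b,a;c,d)$. In that case $w_0=\W(\cdot\,;a,b;c,d)$ and $w_1=\frac bc\,\W(\cdot\,;a,b+1;c+1,d)$, and \eqref{parameters} reads
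\[
c>\max\{a-1,b\},\qquad d>\max\{a,b\}.
\]
This range contains the one in \cite{LL}.

We recall the basic notions from \cite[Ch.~23]{Ismail}. Let $\n=(n_0,\dots,n_{r-1})\in\N^r$ have length $n=n_0+\dots+n_{r-1}\geq1$. The \emph{type II polynomial} $P_{\n}$ is monic of degree $n$ and satisfies $\int_0^1x^mP_{\n}w_j\,\dd x=0$ for $0\leq m<n_j$ and $0\le j<r$. The \emph{type I function} is $Q_{\n}=\sum_jA_jw_j$, with polynomials $A_j$ of degree less than $n_j$, such that $\int_0^1x^kQ_{\n}\,\dd x$ equals $0$ for $0\le k\leq n-2$ and $1$ for $k=n-1$. The multi-index is \emph{normal} if these conditions have a unique solution. It lies on the \emph{step line} if $n_0\geq\dots\geq n_{r-1}\geq n_0-1$.

By \eqref{moments}, the functions $x^mw_j$ occurring in these definitions are the $w_i$ with $i$ in
\[
I=I(\n)=\{\,j+rm:\ 0\leq j<r,\ 0\leq m<n_j\,\}.
\]
For this set, and for any other nonempty finite set $I=\{i_1<\dots<i_n\}\subset\N$, we use the notation
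\[
M=\max I,\qquad N=\min(\N\setminus I),\qquad H=\{h\in\N\setminus I:\ h<M\}.
\]
The elements of $H$ are the \emph{holes} of $I$. The step line consists of the multi-indices without holes, and in general
\begin{equation}\label{NM}
N\geq r\min_jn_j,\qquad M<r\max_jn_j.
\end{equation}

The formula \eqref{LLformula} has been extended in several ways. Lima \cite{Lima} obtained the step-line polynomials for any number of weights, building on their relation with branched continued fractions \cite{PSZ,Sokal}. Wolfs \cite{Wolfs} used Mellin transforms and a different basis of weights to reach all multi-indices with $|n_i-n_j|\leq1$. He also noted that this restriction can be relaxed when some parameters coincide. Ma\~nas \cite{Manas} passed to mixed-type orthogonality, again next to the diagonal. For general parameters we know of no formula beyond that range. Of the standard orthogonal polynomials for \eqref{gauss}, those for $\W(x;1,1;2,2)=-\log x$ have been analysed by Riemann--Hilbert methods \cite{DP}.

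Our starting point is that the minors of the matrix $[g_i(k)]$ are multiparameter Schur functions. Functions of this kind and their branching rules are known, see \cite{Molev,ABPW,Naprienko}, and we include a short proof of the version needed here. The main observation is that, as a function of one variable, such a Schur function is a positive combination of products that differ very little from one another (Lemma~\ref{mixture}).

Section~\ref{sec2} establishes this and derives a Rodrigues-type formula for every type I function (Theorem~\ref{rodrigues}). Section~\ref{sec3} contains the main results. Theorem~\ref{explicit} gives every type II polynomial explicitly. Theorem~\ref{bounds} compares it, coefficient by coefficient, with the natural continuation of the step-line formula. After locating the zeros in \S\ref{sec:zeros}, we obtain their asymptotic distribution (Theorem~\ref{distribution}) and Mehler--Heine formulas (Theorem~\ref{MH}). In \S\ref{sec:particular} we return to the weights of \cite{LL} and \cite{Wolfs}, and we determine exactly when \eqref{LLformula} remains valid.

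Constants denoted by $C$ or implied by $O(\cdot)$ depend only on the two parameter sequences, unless further quantities have been fixed.

\section{Moment determinants and multiple orthogonality}\label{sec2}

\subsection{A branching rule}\label{sec:branching}

In this subsection the positive sequences $(\alpha_l)$ and $(\gamma_l)$ need only satisfy \eqref{parameters}.

Given $I=\{i_1<\dots<i_n\}$ and $J=\{j_1<\dots<j_{n-1}\}$, we write $J\prec I$ if $i_m\leq j_m<i_{m+1}$ for all $m$. For $t\in\N$, let
\[
g_i^{(t)}(y)=\frac{\prod_{l=1}^{i}(y+\alpha_l)}{\prod_{l=1}^{i+t}(y+\gamma_l)},
\qquad
\omega_t(I,J;y)=\prod_{i\in I}g_i^{(t)}(y)\,\prod_{j\in J}\frac{\gamma_{j+t+1}-\alpha_{j+1}}{(y+\alpha_{j+1})\,g_j^{(t)}(y)}.
\]
We form the following finite sum over Gelfand--Tsetlin patterns:
\begin{equation}\label{S}
S_I(y_1,\dots,y_n)=\sum_{\emptyset=I_n\prec\cdots\prec I_1\prec I_0=I}\ \prod_{t=0}^{n-1}\omega_t(I_t,I_{t+1};y_{t+1}).
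\end{equation}
By \eqref{parameters}, every linear factor in every term is positive when $y_1,\dots,y_n\geq0$. If $I$ has no holes, the sum has a single term.

\begin{proposition}\label{branching}
For every $n$-element set $I\subset\N$,
\begin{equation}\label{DS}
D_I(y_1,\dots,y_n):=\det\big[g_{i_m}(y_k)\big]_{k,m=1}^n=S_I(y_1,\dots,y_n)\prod_{k<l}(y_l-y_k).
\end{equation}
In particular, $S_I$ is symmetric.
\end{proposition}

\begin{proof}
Let $D_I^{(t)}$ be the same determinant formed with the functions $g_i^{(t)}$. The identity $(x+\alpha)(y+\gamma)-(x+\gamma)(y+\alpha)=(x-y)(\gamma-\alpha)$ gives
\[
\frac{g_{j+1}^{(t)}(x)}{g_{j+1}^{(t)}(y)}-\frac{g_j^{(t)}(x)}{g_j^{(t)}(y)}
=(x-y)\,\frac{\gamma_{j+t+1}-\alpha_{j+1}}{(y+\alpha_{j+1})\,g_j^{(t)}(y)}\,g_j^{(t+1)}(x).
\]
Divide each column of $D_I^{(t)}$ by its first entry, and then take differences of consecutive columns. The first row becomes $(1,0,\dots,0)$. The entry in row $k$ and column $m+1$ becomes the sum of the right-hand side above over $i_m\leq j<i_{m+1}$, with $x=y_k$ and $y=y_1$. By multilinearity,
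\[
D_I^{(t)}(y_1,\dots,y_n)=\prod_{k=2}^n(y_k-y_1)\sum_{J\prec I}\omega_t(I,J;y_1)\,D_J^{(t+1)}(y_2,\dots,y_n).
\]
Iteration from $t=0$ yields \eqref{DS}.
\end{proof}

The moment determinant $\det[\mu_kg_i(k)]$, with $0\leq k<n$ and $i\in I$, is therefore positive, so every multi-index is normal. More generally, each finite $I\subset\N$ determines a unique monic polynomial $P_I$ of degree $|I|$ that is orthogonal to all $w_i$ with $i\in I$. We have $P_{\n}=P_{I(\n)}$ and $P_\emptyset=1$.

We now isolate the dependence of $S_I$ on one variable. For $J\prec I$ and a hole $h$ of $I$, put
\[
\eta_h(J)=\begin{cases}\gamma_h,&\text{if } i_m<h\leq j_m\text{ for some }m,\\ \alpha_{h+1},&\text{otherwise,}\end{cases}
\qquad\qquad
E_J(y)=\frac{\prod_{h\in H}\big(y+\eta_h(J)\big)}{\prod_{l=1}^M(y+\gamma_l)}.
\]

\begin{lemma}\label{mixture}
For every $Y\in[0,\infty)^{n-1}$ there are numbers $\lambda_J>0$, independent of $y$, such that
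\begin{equation}\label{mix}
S_I(y,Y)=\sum_{J\prec I}\lambda_J\,E_J(y).
\end{equation}
\end{lemma}

\begin{proof}
Group the terms of \eqref{S} according to $J=I_1$. Only $\omega_0(I,J;y)$ depends on $y$, so it suffices to show that
\begin{equation}\label{EJ}
\frac{\prod_{i\in I}g_i(y)}{\prod_{j\in J}(y+\alpha_{j+1})\,g_j(y)}=E_J(y).
\end{equation}
We have $g_{i_1}(y)\prod_{l=1}^{i_1}(y+\gamma_l)=\prod_{0\le h<i_1}(y+\alpha_{h+1})$ and, for $1\leq m<n$,
\[
\frac{g_{i_{m+1}}(y)}{(y+\alpha_{j_m+1})\,g_{j_m}(y)}\prod_{l=i_m+1}^{i_{m+1}}(y+\gamma_l)
=\prod_{i_m<h\leq j_m}(y+\gamma_h)\prod_{j_m<h<i_{m+1}}(y+\alpha_{h+1}).
\]
The product of these $n$ identities is \eqref{EJ}.
\end{proof}

\subsection{Type I functions}

On the step line, the type I functions are derivatives of a single weight with shifted parameters \cite{LL,Wolfs}. In general that weight is replaced by a positive combination.

\begin{theorem}\label{rodrigues}
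Let $\n$ be any multi-index, let $I=I(\n)$, and let $\lambda_J$ be the coefficients in \eqref{mix} for $Y=(0,\dots,n-2)$. For each $J\prec I$ there is a positive function $\Omega_J$ on $(0,1)$ with moments $\mu_kE_J(k)$, $k\in\N$, and
\begin{equation}\label{rod}
Q_{\n}(x)=\frac{(-1)^{n-1}}{(n-1)!\,\mu_{n-1}\,S_I(0,\dots,n-1)}\,\frac{\dd^{n-1}}{\dd x^{n-1}}\Big(x^{n-1}\sum_{J\prec I}\lambda_J\,\Omega_J(x)\Big).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{EJ},
\[
\mu_kE_J(k)=\mu_kg_M(k)\prod_{m=1}^{n-1}\left(\frac1{k+\alpha_{j_m+1}}\prod_{l=i_m+1}^{j_m}\Big(1+\frac{\gamma_l-\alpha_l}{k+\alpha_l}\Big)\right).
\]
The sequences $1/(k+\alpha)$ and $1$ are the moments of $x^{\alpha-1}\dd x$ and of the point mass at $1$. So we can take for $\Omega_J$ the multiplicative convolution of $w_M$ with finitely many positive measures on $(0,1]$.

The function $k\mapsto\mu_k^{-1}\int_0^1x^kQ_{\n}\,\dd x$ is the unique combination of the $g_i$, $i\in I$, that vanishes on $Y$ and equals $1/\mu_{n-1}$ at $n-1$. Hence, for all $k\in\N$,
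\[
\int_0^1x^kQ_{\n}(x)\,\dd x=\frac{\mu_k\,D_I(Y,k)}{\mu_{n-1}\,D_I(Y,n-1)}=\binom{k}{n-1}\frac{\mu_k\,S_I(k,Y)}{\mu_{n-1}\,S_I(0,\dots,n-1)}.
\]
Extend $Q_{\n}$ and the $\Omega_J$ by zero and differentiate in the sense of distributions. By \eqref{mix}, the two sides of \eqref{rod} are then compactly supported distributions with the same moments, so they are equal.
\end{proof}

\section{The type II polynomials}\label{sec3}

Throughout this section we write
\[
P_I(x)=\sum_{k=0}^np_kx^k\qquad\text{and}\qquad\rho_k=-\frac{p_{k+1}}{p_k},\quad0\leq k<n.
\]

\subsection{Explicit expressions}

We give two formulas. The first involves no cancellation. In the second, the size of the auxiliary determinant depends on the distance to the step line and not on the degree. We denote by $u[t_0,\dots,t_m]$ the divided difference of $u$, with the usual convention for repeated nodes.

\begin{theorem}\label{explicit}
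Let $\n\in\N^r$ be any multi-index and let $I=I(\n)$.
\begin{enumerate}
\item[\rm(a)] With $S_I$ given by \eqref{S},
\begin{equation}\label{PS}
P_{\n}(x)=\sum_{k=0}^n(-1)^{n-k}\binom nk\,\frac{\mu_n}{\mu_k}\,\frac{S_I(0,\dots,k-1,k+1,\dots,n)}{S_I(0,\dots,n-1)}\,x^k.
\end{equation}
The same formula gives $P_I$ for every finite $I\subset\N$. In particular, $\rho_k>0$.
\item[\rm(b)] Suppose that $n_0\geq1$ and let $\ell=n-N$. For $1\leq s\leq\ell$ and $0\leq m\leq\ell$, put
\[
A_{s,m}=u_{s,m}[\gamma_N,\gamma_{N+1},\dots,\gamma_{i_{N+s}}],\qquad u_{s,m}(t)=\frac{(-t)^m}{(t)_{n+1}}\prod_{l=1}^{i_{N+s}}(\alpha_l-t).
\]
Then $P_{\n}$ is a nonzero multiple of
\begin{equation}\label{PR}
\sum_{k=0}^n\frac{(-n)_k\,(\gamma_N)_k\cdots(\gamma_{N+r-1})_k}{(\alpha_1)_k\cdots(\alpha_r)_k}\,R(k)\,\frac{x^k}{k!},
\qquad
R(y)=\begin{vmatrix}1&y&\cdots&y^\ell\\A_{1,0}&A_{1,1}&\cdots&A_{1,\ell}\\\vdots&\vdots&&\vdots\\A_{\ell,0}&A_{\ell,1}&\cdots&A_{\ell,\ell}\end{vmatrix}.
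\end{equation}
\end{enumerate}
\end{theorem}

Each linear factor $y+f$ of $R$ contributes $(f+1)_k/(f)_k$ to the series. Thus \eqref{PR} is a terminating ${}_{r+1+\ell'}F_{r+\ell'}$ with $\ell'=\deg R\leq\ell$. Consecutive elements of $I$ differ by at most $r$, so each $A_{s,m}$ involves at most $r\ell$ nodes. On the step line $\ell=0$, and we recover \eqref{LLformula} and its analogue for $r$ weights. If $n_0=0$, part (b) applies after the weights are renumbered so as to start at $w_{i_1}$, which replaces $(\alpha_l,\gamma_l)$ by $(\alpha_{l+i_1},\gamma_{l+i_1})$.

\begin{proof}
By \eqref{moments}, the orthogonality conditions are
\begin{equation}\label{orth}
\sum_{k=0}^np_k\,\mu_k\,g_i(k)=0,\qquad i\in I.
\end{equation}
By Cramer's rule, $p_k\mu_k$ is proportional to $(-1)^kD_I(0,\dots,k-1,k+1,\dots,n)$. The Vandermonde product of these $n$ points is proportional to $1/(k!\,(n-k)!)$. So (a) follows from \eqref{DS} and $p_n=1$.

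For (b), note that $N\geq1$. The coefficients of any polynomial of degree at most $n$ can be written uniquely as
\[
p_k=(-1)^k\binom nk\frac{R(k)}{\mu_k}\prod_{l=1}^{N-1}(k+\gamma_l),\qquad \deg R\leq n.
\]
Since $\gamma_{l+r}=\gamma_l+1$, this is the form \eqref{PR} up to a nonzero constant, with $R$ still to be determined.

The functions $g_i(y)\prod_{l=1}^{N-1}(y+\gamma_l)$, $0\leq i<N$, are linearly independent polynomials of degree less than $N$. Hence the conditions \eqref{orth} with $i<N$ say that $\sum_k(-1)^k\binom nkR(k)k^m=0$ for $0\leq m<N$. This is equivalent to $\deg R\leq\ell$.

For $i=i_{N+s}$, the condition \eqref{orth} becomes $\sum_k(-1)^k\binom nkF(k)=0$, where
\[
F(y)=R(y)\,\frac{\prod_{l=1}^i(y+\alpha_l)}{\prod_{l=N}^i(y+\gamma_l)}.
\]
The polynomial part of $F$ has degree at most $\ell+N-1=n-1$ and contributes nothing. Write $R(y)=\sum_mR_my^m$. Partial fractions and the identity $\sum_k(-1)^k\binom nk(k+t)^{-1}=n!/(t)_{n+1}$ give
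\[
\sum_{k=0}^n(-1)^k\binom nkF(k)=(-1)^{i-N}n!\sum_{m=0}^\ell A_{s,m}R_m.
\]
This holds for distinct nodes $\gamma_l$, and by continuity for repeated ones. The solutions of \eqref{orth} form a line, so the matrix $[A_{s,m}]$ has rank $\ell$. Its kernel is therefore spanned by the coefficient vector of the determinant in \eqref{PR}.
\end{proof}

\subsection{Bounds for the coefficients}

For $n_0\geq1$, let $P^*_{\n}(x)=\sum_kp_k^*x^k$ be the monic multiple of
\[
\pFq{r+1}{r}{-n,\ \gamma_0+n_0,\ \dots,\ \gamma_{r-1}+n_{r-1}}{\alpha_1,\ \dots,\ \alpha_r}{x},
\]
and put $\rho_k^*=-p^*_{k+1}/p_k^*$. For $r=2$ this series is \eqref{LLformula}. For $h\geq1$, define
\[
\varphi_h(k)=\frac{(k+\alpha_{h+1})(k+1+\gamma_h)}{(k+1+\alpha_{h+1})(k+\gamma_h)}.
\]

\begin{theorem}\label{bounds}
For every multi-index with $n_0\geq1$ and all $0\leq k<n$,
\begin{equation}\label{sandwich}
\prod_{h\in H}\min\{1,\varphi_h(k)\}\ \leq\ \frac{\rho_k}{\rho_k^*}\ \leq\ \prod_{h\in H}\max\{1,\varphi_h(k)\}.
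\end{equation}
If $\alpha_{h+1}=\gamma_h$ for all $h\in H$, then $P_{\n}=P_{\n}^*$. Otherwise both inequalities are strict. Moreover, if all $n_j\geq1$, then for $0\leq k\leq n$
\begin{equation}\label{coefficientwise}
\Big|\log\frac{p_k}{p_k^*}\Big|\ \leq\ \sum_{h\in H}\Big|\log\frac{\alpha_{h+1}}{\gamma_h}\Big|\ \leq\ C\log\frac{\max_jn_j}{\min_jn_j}.
\end{equation}
\end{theorem}

The coefficients alternate in sign, so \eqref{coefficientwise} also bounds $|\log(P_{\n}(x)/P^*_{\n}(x))|$ for all $x\leq0$. This logarithm therefore stays bounded along every interior ray, and it tends to $0$ uniformly whenever $\max_j n_j/\min_j n_j\to1$.

\begin{proof}
First let $I$ be any finite set, and put $Y=\{0,\dots,n\}\setminus\{k,k+1\}$. By \eqref{PS} and the symmetry of $S_I$,
\[
\rho_k=\frac{n-k}{k+1}\,\prod_{l=1}^r\frac{k+\gamma_l}{k+\alpha_l}\cdot\frac{S_I(k,Y)}{S_I(k+1,Y)}.
\]
By Lemma~\ref{mixture}, the numbers
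\begin{equation}\label{pi}
\pi_k(J)=\frac{\lambda_J\,E_J(k+1)}{S_I(k+1,Y)},\qquad J\prec I,
\end{equation}
are positive and add up to $1$, and $S_I(k,Y)/S_I(k+1,Y)$ is the $\pi_k$-average of $E_J(k)/E_J(k+1)$. The quotient of the denominators of $E_J$ telescopes, because $k+1+\gamma_l=k+\gamma_{l+r}$. We obtain
\begin{equation}\label{average}
\rho_k=\frac{n-k}{k+1}\,\prod_{l=1}^r\frac{k+\gamma_{M+l}}{k+\alpha_l}\ \sum_{J\prec I}\pi_k(J)\prod_{h\in H}\frac{k+\eta_h(J)}{k+1+\eta_h(J)}.
\end{equation}

Now let $I=I(\n)$ with $n_0\geq1$. The holes congruent to $j$ modulo $r$ are the terms below $M$ of the progression $j+rn_j,\ j+r(n_j+1),\dots$, and the next term lies in $\{M+1,\dots,M+r\}$. Telescoping in each residue class gives
\begin{equation}\label{telescope}
\prod_{l=1}^r(k+\gamma_{M+l})\prod_{h\in H}\frac{k+\gamma_h}{k+1+\gamma_h}=\prod_{j=0}^{r-1}(k+\gamma_j+n_j).
\end{equation}
Therefore \eqref{average} can be written as
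\[
\frac{\rho_k}{\rho_k^*}=\sum_{J\prec I}\pi_k(J)\prod_{h\in H:\ \eta_h(J)\neq\gamma_h}\varphi_h(k),
\]
and \eqref{sandwich} follows.

If $\alpha_{h+1}=\gamma_h$ for every hole, then $\rho_k=\rho_k^*$ for all $k$. Otherwise $\varphi_h(k)\neq1$ for some hole $h$. The set $J=\{i_1,\dots,i_{n-1}\}$ selects $\alpha_{h+1}$ at every hole. Since $i_1=0$, the set $J=\{i_2-1,\dots,i_n-1\}$ selects $\gamma_h$ at every hole. Both have positive probability, so neither bound is attained.

Finally, $\log\varphi_h(k)$ has constant sign in $k$, and $\prod_{k\geq0}\varphi_h(k)=\alpha_{h+1}/\gamma_h$. As $p_k/p_k^*=\prod_{m=k}^{n-1}\rho_m^*/\rho_m$, this proves the first inequality in \eqref{coefficientwise}. The second follows from $|\log(\alpha_{h+1}/\gamma_h)|\leq C\log(1+1/h)$, the inclusion $H\subset[N,M-1]$ and \eqref{NM}.
\end{proof}

\subsection{A recurrence relation and the zeros}\label{sec:zeros}

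The asymptotic analysis requires the zeros to be real. For the parameters considered in \cite{LL}, this follows from the Nikishin property proved there. The next argument covers our whole range. It uses the familiar interlacing induction for Christoffel transforms.

\begin{proposition}\label{zeros}
For every finite $K\subset\N$ and $j\in\N\setminus K$,
\begin{equation}\label{recurrence}
P_{K\cup\{j\}}(x)=x\,P_{K+r}(x)-q_{K,j}\,P_K(x),
\end{equation}
where $q_{K,j}$ is positive and strictly increasing in $j$. The zeros of every $P_I$ are simple and lie in $(0,1)$.
\end{proposition}

\begin{proof}
The polynomial $P_{K\cup\{j\}}-xP_{K+r}$ has degree at most $|K|$ and is orthogonal to $w_i$ for $i\in K$. It is thus a multiple of $P_K$. Evaluating at $0$ and using \eqref{PS} gives $q_{K,j}>0$.

The integral $\int P_Kw_j$ is a quotient of two moment determinants, with the column $j$ placed last in the numerator. Its sign is therefore $(-1)^{\#\{i\in K:\,i>j\}}$. For $j<j'$ outside $K$, it follows that $\int P_{K\cup\{j'\}}w_j$ and $\int P_Kw_j$ have opposite signs. By \eqref{recurrence}, the former equals $(q_{K,j}-q_{K,j'})\int P_Kw_j$. Hence $q_{K,j}<q_{K,j'}$.

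Write $z_m(I)$ for the zeros of $P_I$. We prove by induction on $n=|I|$ that they are real and that
\begin{equation}\label{interlace}
0<z_1(I)<z_1(I+r)<z_2(I)<\dots<z_n(I)<z_n(I+r).
\end{equation}
The case $n=0$ is empty. If $|K|=n-1$, the induction hypothesis shows that $xP_{K+r}(x)/P_K(x)$ has negative residues. So this function increases from $-\infty$ to $+\infty$ on each of the $n$ intervals determined by its poles. By \eqref{recurrence},
\begin{equation}\label{between}
z_{m-1}(K+r)<z_m(K\cup\{j\})<z_m(K),\qquad1\leq m\leq n,
\end{equation}
with the conventions $z_0(K+r)=0$ and $z_n(K)=\infty$. Moreover, each $z_m(K\cup\{j\})$ increases strictly with $q_{K,j}$, hence with $j$.

We can pass from $I$ to $I+r$ by raising one element at a time, starting with the largest. Thus $z_m(I)<z_m(I+r)$. For $I=K\cup\{j\}$ and $m<n$, applying \eqref{between} to $K+r$ and to $K$ gives $z_m(I+r)<z_m(K+r)<z_{m+1}(I)$. This proves \eqref{interlace}.

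Finally, for $t\in\N$, $P_{I+rt}$ is the polynomial $P_I$ associated with the sequences $(\alpha_l+t)$ and $(\gamma_l+t)$. By \eqref{average} it tends to $(x-1)^n$ as $t\to\infty$. Its zeros increase strictly with $t$, so $z_n(I)<1$.
\end{proof}

\subsection{Asymptotic behaviour. Comparison with Pi\~neiro's polynomials}

The type II polynomials of Pi\~neiro \cite{Pineiro} for the weights $x^{\alpha_1-1},\dots,x^{\alpha_r-1}$ have the coefficient ratios
\[
\widehat\rho_k=\frac{n-k}{k+1}\prod_{j=0}^{r-1}\frac{k+\alpha_{j+1}+n_j}{k+\alpha_{j+1}}.
\]
Suppose that every $\eta_h(J)$ in \eqref{average} is replaced by $\alpha_{h+1}$. Telescoping as in \eqref{telescope}, the right-hand side becomes
\begin{equation}\label{allalpha}
\widehat\rho_k\,\prod_{l=1}^r\frac{k+\gamma_{M+l}}{k+\alpha_{M+l+1}}.
\end{equation}
The replacement changes the logarithm of the factor at $h$ by $O\big((k+1+h)^{-2}\big)$. Since $h\geq N$ and $M+1\geq N$, we conclude that, for all multi-indices and all $0\leq k<n$,
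\begin{equation}\label{uniform}
\log\frac{\rho_k}{\widehat\rho_k}=O\Big(\frac1{k+1+\min_jn_j}\Big).
\end{equation}

The link between coefficient ratios and the zero distribution of real-rooted polynomials goes back to \cite{VAFO}, see also \cite{VA26}. Here it yields a uniform error bound. For $\theta\in[0,1]^r$ with $\sum_j\theta_j=1$ and $x>0$, let $u=u_\theta(x)$ be the solution in $(0,1)$ of
\[
\frac{u}{1-u}\prod_{j=0}^{r-1}\frac{u}{u+\theta_j}=x.
\]
It is unique because the left-hand side increases from $0$ to $\infty$.

\begin{theorem}\label{distribution}
Let $\nu_{\n}$ be the normalised zero counting measure of $P_{\n}$. For every multi-index and every $x>0$,
\begin{equation}\label{rate}
\left|\int_0^1\frac{x}{x+t}\,\dd\nu_{\n}(t)-u_{\n/n}(x)\right|\leq\frac Cn.
\end{equation}
If $n\to\infty$ and $\n/n\to\theta$, then $\nu_{\n}$ converges weakly to the probability measure $\nu_\theta$ on $[0,1]$ determined by $\int x(x+t)^{-1}\dd\nu_\theta(t)=u_\theta(x)$.
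\end{theorem}

The measure $\nu_\theta$ is the limit known for the Jacobi--Pi\~neiro polynomials \cite{MFMP,VA26}. It is the distribution found in \cite{LL} when $\theta=(\frac12,\frac12)$, and the arcsine distribution when $\theta=(1,0)$.

\begin{proof}
Let $z_1,\dots,z_n$ be the zeros of $P_{\n}$. A sum of independent Bernoulli variables with means $x/(x+z_m)$ takes the value $k$ with probability proportional to $|p_k|x^k$. Its mean is $n$ times the integral in \eqref{rate}. By Darroch's theorem \cite{Darroch}, every mode of a sum of independent Bernoulli variables lies within distance $1$ of the mean. It is therefore enough to show that the modes equal $\tau+O(1)$, where $\tau=n\,u_{\n/n}(x)$.

Put $\psi(t)=t^{-r-1}\prod_j(t+n_j)$. Then $t\psi(t)$ is decreasing and $x(n-\tau)\psi(\tau)=1$. Write $s=k+1$. By \eqref{uniform}, there is a constant $C_0\geq1$ such that
\[
\e^{-C_0/s}\leq\frac{\rho_k}{(n-k)\,\psi(s)}\leq\e^{C_0/s}.
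\]
If $s>\tau+C_0$, then $k>\tau$ and $x\rho_k\leq(\tau/s)\,\e^{C_0/s}<1$. If $s<\tau-\e^{C_0}$, then $\tau/s>1+\e^{C_0}/s\geq\e^{C_0/s}$, so $x\rho_k\geq(\tau/s)\,\e^{-C_0/s}>1$. Since $x\rho_k$ is the ratio of consecutive probabilities, every mode lies between $\tau-\e^{C_0}-1$ and $\tau+C_0$. This proves \eqref{rate}.

The last assertion follows because $u_\theta(x)$ is continuous in $\theta$, and a measure on $[0,1]$ is determined by its Stieltjes transform.
\end{proof}

We turn to the behaviour near the origin. Every sequence of multi-indices with $n\to\infty$ has a subsequence along which each component is either constant or tends to infinity. So it suffices to consider such sequences.

\begin{theorem}\label{MH}
Let $B$ be a proper subset of $\{0,\dots,r-1\}$. Let $n_j$ be fixed for $j\in B$ and let $n_j\to\infty$, at arbitrary rates, for $j\notin B$. Put $\kappa=n\prod_{j\notin B}n_j$. The following limits hold uniformly on compact subsets of $\C$.
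\begin{enumerate}
\item[\rm(a)] If $B=\emptyset$, or if $\alpha_1<\dots<\alpha_r<\alpha_1+1$, then
\[
\frac{P_{\n}(z/\kappa)}{P_{\n}(0)}\longrightarrow\pFq{|B|}{r}{(\alpha_{j+1}+n_j)_{j\in B}}{\alpha_1,\ \dots,\ \alpha_r}{-z}.
\]
\item[\rm(b)] If $r=2$, then for all parameters satisfying \eqref{parameters}
\[
\frac{P_{\n}(z/\kappa)}{P_{\n}(0)}\longrightarrow
\begin{cases}
{}_0F_2(-;a,b;-z),&\text{if }n_0,n_1\to\infty,\\
{}_1F_2(\max\{a,b\}+n_1;a,b;-z),&\text{if }n_1\geq0\text{ is fixed},\\
{}_1F_2(\max\{a-1,b\}+n_0;a,b;-z),&\text{if }n_0\geq1\text{ is fixed},\\
{}_0F_1(-;\min\{a,b+1\};-z),&\text{if }n_0=0.
\end{cases}
\]
\end{enumerate}
\end{theorem}

On the step line with $r=2$ we have $\kappa\sim n^3/4$, and (b) is the formula in \cite[\S3.4]{LL}. The corresponding result for Jacobi--Pi\~neiro polynomials is due to Van Assche \cite{VAMH}.

When $B\neq\emptyset$, the estimate \eqref{uniform} determines $\rho_k$ only up to a bounded factor, and we need the limit of the probabilities \eqref{pi}. Along the sequence in the theorem, the integers that are eventually holes form the set
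\[
H_\infty=\{j+rm:\ j\in B,\ m\geq n_j\}.
\]
This set is disjoint from every $I(\n)$ in the sequence, and each element of $\N\setminus H_\infty$ eventually belongs to $I(\n)$. In the next lemma the positive sequences $(\alpha_l)$ and $(\gamma_l)$ are only required to satisfy \eqref{parameters} and $\alpha_l,\gamma_l=l/r+O(1)$.

\begin{lemma}\label{frozen}
Suppose that, for every $h\in H_\infty$, we have $\alpha_{h+1}\geq\alpha_l$ for all $l\leq h$ and $\alpha_{h'+1}>\alpha_{h+1}$ for all holes $h'>h$. Then, for fixed $k\in\N$ and $h\in H_\infty$,
\[
\pi_k\{J:\ \eta_h(J)\neq\alpha_{h+1}\}\longrightarrow0.
\]
\end{lemma}

\begin{proof}
We argue by induction on $h\in H_\infty$. There is nothing to prove if $h=0$ or $\gamma_h=\alpha_{h+1}$. Otherwise \eqref{parameters} shows that no $\gamma_l$ with $l\geq h$ occurs among $\alpha_1,\dots,\alpha_{h+1}$.

Consider $g_i(y)\prod_{l=1}^{h-1}(y+\gamma_l)$. For $i<h$ it is a polynomial of degree $h-1$. For $i>h$ it vanishes at the $h+1$ nodes $-\alpha_1,\dots,-\alpha_{h+1}$, counted with multiplicity. In both cases its divided difference at these nodes is zero. Let $Y=\{0,\dots,n\}\setminus\{k,k+1\}$. Since $h\notin I$, we conclude that
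\begin{equation}\label{divided}
G[-\alpha_1,\dots,-\alpha_{h+1}]=0,\qquad\text{where}\quad G(y)=D_I(y,Y)\prod_{l=1}^{h-1}(y+\gamma_l).
\end{equation}

Next we factor $G$. Define
\[
\Xi_J(y)=\prod_{h'\in H}\frac{y+\eta_{h'}(J)}{k+1+\eta_{h'}(J)}\,\e^{-r(y-k-1)/(h'+1)},\qquad\Xi=\sum_{J\prec I}\pi_k(J)\,\Xi_J,
\]
\[
U(y)=\prod_{x\in Y}\frac{x-y}{x+1}\,\e^{(y+1)/(x+1)}\ \prod_{l=h}^M\frac{\gamma_l}{y+\gamma_l}\,\e^{ry/(l+1)}.
\]
By \eqref{DS}, \eqref{mix} and \eqref{pi}, $G(y)$ is a nonzero constant multiple of $\e^{-Ly}U(y)\,\Xi(y)$, where
\[
L=\sum_{x\in Y}\frac1{x+1}+\sum_{l=h}^M\frac r{l+1}-\sum_{h'\in H}\frac r{h'+1}\ \geq\ \log n-O(1).
\]
The factor of $\Xi_J$ at $h'$ is $1+O\big((h'+1)^{-2}\big)$ on compact sets. So the entire functions $\Xi_J$ are locally bounded, uniformly in $\n$ and $J$. For the same reason, $U$ converges uniformly near the nodes to an analytic function that does not vanish there.

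Let $\beta=\alpha_{h+1}$, and let $m$ be its multiplicity among $\alpha_1,\dots,\alpha_{h+1}$. The divided difference in \eqref{divided} is a fixed linear combination of values and derivatives of $G$ at the nodes. The highest derivative at $-\beta$ has order $m-1$ and a nonzero coefficient. All other nodes are greater than $-\beta$. Dividing the relation for $\e^{-Ly}U\Xi$ by $L^{m-1}\e^{L\beta}$ therefore gives
\begin{equation}\label{Xizero}
\Xi(-\beta)\longrightarrow0.
\end{equation}

It remains to examine the signs in $\Xi_J(-\beta)$. For $h'>h$ we have $\eta_{h'}(J)>\beta$, by \eqref{parameters} and the hypothesis. The product of the corresponding factors is thus bounded below by a positive constant. By the induction hypothesis, with probability tending to $1$ we have $\eta_{h'}(J)=\alpha_{h'+1}<\beta$ for all holes $h'<h$. On this event $\Xi_J(-\beta)$ vanishes if $\eta_h(J)=\beta$. If instead $\eta_h(J)=\gamma_h$, it has a fixed sign and is bounded away from $0$. The complementary event contributes $o(1)$ to $\Xi(-\beta)$. Hence \eqref{Xizero} forces the probability of $\eta_h(J)=\gamma_h$ to tend to $0$.
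\end{proof}

\begin{proof}[Proof of Theorem~\ref{MH}]
The coefficient of $(-z)^k$ in $P_{\n}(z/\kappa)/P_{\n}(0)$ is $\rho_0\cdots\rho_{k-1}/\kappa^k$. It is at most $(\rho_0/\kappa)^k/k!$, because the zeros are positive. It is therefore enough to find the limit of $\rho_k/\kappa$ for each fixed $k$.

Part (a) amounts to $\rho_k/\widehat\rho_k\to1$. For $B=\emptyset$ this follows from \eqref{uniform}. If $(\alpha_l)$ is strictly increasing, Lemma~\ref{frozen} applies. Replacing $\eta_h(J)$ by $\alpha_{h+1}$ changes the logarithm of the factor at $h$ by $O\big((h+1)^{-2}\big)$, which is summable. So the lemma gives
\begin{equation}\label{limitaverage}
\sum_{J\prec I}\pi_k(J)\prod_{h\in H}\frac{k+\eta_h(J)}{k+1+\eta_h(J)}\ \sim\ \prod_{h\in H}\frac{k+\alpha_{h+1}}{k+1+\alpha_{h+1}}.
\end{equation}
Together with \eqref{average} and \eqref{allalpha}, this proves (a) and the first case of (b).

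Now let $r=2$ and $|B|=1$. For each $h\in H_\infty$ with $h\geq1$ and $\alpha_h>\alpha_{h+1}$, interchange these two terms. The pairs involved are disjoint. The resulting sequence $(\widetilde\alpha_l)$ still satisfies \eqref{parameters}, and
\[
\widetilde\alpha_{h+1}=\max\{\alpha_1,\dots,\alpha_{h+1}\},\qquad h\in H_\infty.
\]
These maxima increase strictly along $H_\infty$, so Lemma~\ref{frozen} applies to $(\widetilde\alpha_l)$. The interchanges alter $g_i$ only for $i\in H_\infty$, and hence leave $S_I$ unchanged. We may therefore compute the average in \eqref{average} from $(\widetilde\alpha_l)$, keeping the factor in front of it. Since $\gamma_{M+1}\sim\gamma_{M+2}\sim n$ and $\kappa\sim n^2$, the relation \eqref{limitaverage} yields
\[
\frac{\rho_k}\kappa\ \sim\ \frac{n}{(k+1)(k+a)(k+b)}\prod_{h\in H}\frac{k+\widetilde\alpha_{h+1}}{k+1+\widetilde\alpha_{h+1}}.
\]

If $n_1$ is fixed, the holes are $h=2m+1$ with $n_1\leq m\leq n_0-2$, and $\widetilde\alpha_{h+1}=\max\{a,b\}+m$. The product telescopes and is asymptotic to $(k+\max\{a,b\}+n_1)/n$.

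If $n_0$ is fixed, the holes are $h=2m$ with $n_0\leq m\leq n_1-1$. Here $\widetilde\alpha_{h+1}=\max\{a-1,b\}+m$ for $m\geq1$, and $\widetilde\alpha_1=b$. For $n_0\geq1$ the product is asymptotic to $(k+\max\{a-1,b\}+n_0)/n$. For $n_0=0$ it is asymptotic to $(k+b)(k+\max\{a,b+1\})/\big((k+b+1)\,n\big)$.

In each case $\rho_k/\kappa$ tends to the ratio of consecutive coefficients of the stated series in $-z$.
\end{proof}

\subsection{Particular cases}\label{sec:particular}

\emph{The range of validity of \eqref{LLformula}.} Let $r=2$ and $n_0\geq1$. If $n_0\geq n_1+2$, every hole has $\alpha_{h+1}-\gamma_h=a-c$. If $n_1>n_0$, every hole has $\alpha_{h+1}-\gamma_h=b+1-d$. In either case one of the two bounds in \eqref{sandwich} equals $1$. By Theorem~\ref{bounds}, $P_{(n_0,n_1)}$ is a multiple of \eqref{LLformula} if and only if one of the following holds:
\begin{itemize}
\item $n_0-n_1\in\{0,1\}$;
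\item $n_0\geq n_1+2$ and $c=a$;
\item $n_1>n_0$ and $d=b+1$.
\end{itemize}

\emph{The lines next to the step line.} For $r=2$, Theorem~\ref{explicit}(b) has $\ell=\max\{n_0-n_1-1,\ n_1-n_0\}$. When $\ell=1$, the polynomial is a multiple of
\[
\pFq{4}{3}{-n,\ \gamma_{n-1},\ \gamma_n,\ f+1}{a,\ b,\ f}{x},\qquad f=-\frac{A_{1,1}}{A_{1,0}},
\]
where the pair $f+1,\,f$ is omitted if $A_{1,0}=0$. For example, $(a,b;c,d)=(1,1;2,2)$ and $\n=(2,0)$ give $f=\frac{34}{11}$. This produces $x^2-\frac57x+\frac{17}{252}$, the quadratic orthogonal polynomial for $-\log x$. For $k=0$, the bounds \eqref{sandwich} read $9<\frac{180}{17}<12$.

\emph{The standard orthogonal polynomials.} The monic orthogonal polynomial of degree $n$ for the weight \eqref{gauss} is \eqref{PS} with $I=\{0,2,\dots,2n-2\}$. The Hankel determinants are
\[
\det\left[\frac{(a)_{i+j}(b)_{i+j}}{(c)_{i+j}(d)_{i+j}}\right]_{i,j=0}^{n-1}=S_I(0,\dots,n-1)\prod_{k=0}^{n-1}k!\,\mu_k.
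\]

\emph{The weights of Wolfs.} After a shift of parameters, the weights on $(0,1)$ in \cite{Wolfs} have moments proportional to $(k+b_j)^{-1}\prod_l(a_l)_k/(b_l)_k$, for $1\leq j\leq r$. Assume that the $b_j$ are distinct and exceed all the $a_l>0$. Given any multi-index, relabel the $b_j$ so that it is non-increasing, and take
\[
(\alpha_1,\dots,\alpha_r)=(a_1,\dots,a_r),\qquad(\gamma_1,\dots,\gamma_r)=(b_2,\dots,b_r,b_1+1).
\]
By partial fractions, the first $j$ of those weights span the same space as $w_0,\dots,w_{j-1}$, for every $j$. The two systems therefore have the same $P_{\n}$ and $Q_{\n}$. Thus Theorems~\ref{rodrigues} and~\ref{explicit} cover all multi-indices for these weights as well.

\subsection*{Concluding remarks}

The explicit formulas and the zero distribution hold on the whole lattice of multi-indices, for any number of weights. Two asymptotic questions are not settled here. Along a ray other than the diagonal, \eqref{coefficientwise} determines $P_{\n}$ only up to a bounded factor, which does not give the limits of the nearest-neighbour recurrence coefficients. For $r\geq3$ with some components fixed, the Mehler--Heine limit has been identified only under the ordering assumed in Theorem~\ref{MH}(a).

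\end{document}
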